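\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Volterra map: regular orbits and recurrences]{Regular orbits of the Volterra map and a two-parameter family of Laurent recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Volterra map of Hone, Roberts and Vanhaecke acts on a space of dimension $3g+1$ whose points are triples of polynomials. Svinin has written its dynamics as one equation of order $2g+1$. We strengthen this description in two ways, for every $g\geq 1$.

First, we find the largest open set of real triples on which the map can be iterated indefinitely. It is defined by sign conditions at $g+1$ points, and every other real triple is a limit of triples whose orbits break down. Second, we show that the map is equivalent to each of $2g+2$ explicit recurrences, all of which have the Laurent property. The recurrences recently studied by Svinin and by Tang are extreme members of this family. As consequences, we prove two conjectures of Svinin and extend to all genera a sharper Laurent property known for $g\leq 2$.
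\end{abstract}

\maketitle

\section{Introduction}

The Volterra map $\mathcal{V}_g$, introduced in \cite{HRV}, is a birational transformation of a space $M_g$ of triples of polynomials $(P,Q,R)$. Its iterates produce the coefficients $u_n$ of a Stieltjes continued fraction on the curve $y^2=f(x)$, where $f=P^2+QR$. The main theorem of Svinin's paper \cite{Sv25} says that these coefficients satisfy
\begin{equation}
u_{n+g}\hat{S}^g_{g+1}(n)=u_{n+g+1}\hat{S}^g_{g+1}(n+2).
\label{sv}
\end{equation}
Here $\hat{S}^k_s(n)$, like $T^k_s(n)$ below, is an explicit polynomial in $u_n,u_{n+1},\ldots$, defined in Section \ref{polys}. The polynomials in (\ref{sv}) involve parameters $H_1,\ldots,H_g$.

Later work has concentrated on the homogeneous equations obtained by setting
\begin{equation}
u_n=\frac{t_nt_{n+3}}{t_{n+1}t_{n+2}}.
\label{sub}
\end{equation}
In \cite{Sv26a} it is shown that (\ref{sub}) turns
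\begin{equation}
\prod_{j=0}^{2g}u_{n+j}=\sum_{j=0}^g\alpha_jT^j_{2g-j}(n+1)
\label{assoc}
\end{equation}
into a recurrence $R_{2g+3}$ with the Laurent property. An even-order companion $R_{2g+2}$ is proposed there, and Tang \cite{Tang} has proved its Laurent property by means of Laurent phenomenon algebras. A third equation,
\begin{equation}
u_{n+g}\hat{S}^g_{g+2}(n)=(-1)^g\alpha_g,
\label{piv}
\end{equation}
is for $g=2$ the map (P.iv) from which \cite{HRV} started. Its equivalence to (\ref{assoc}) for all $g$ is Conjecture 3.1 of \cite{Sv26b}. It has a sharper Laurent property, which has been established for $g\leq 2$ \cite{HRV}, \cite{Sv25}, \cite{Sv26b}.

Statements about orbits presuppose that the orbit exists, and the map is undefined when $u_n=0$. It is pointed out in \cite[Section 2.1]{Sv25} that no condition on a triple was known to rule this out for all $n$. Equation (\ref{assoc}) now supplies a sufficient one, namely positivity of the parameters and of the initial values. It is natural to ask for the best possible condition.

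Our first result, Theorem \ref{regular}, gives the best condition that is stable under perturbation. Suppose that a real triple admits numbers $0>x_0>\cdots>x_g$ with
\begin{equation}
f(x_j)<0\;\;\mbox{and}\;\;(-1)^jQ(x_j)>0,\;\; j=0,\ldots,g.
\label{cert}
\end{equation}
Then its orbit is infinite in both directions, and $u_n$ stays between two explicit positive constants. Conversely, up to the symmetry $x\mapsto -x$, condition (\ref{cert}) is necessary for all nearby real triples to have infinite orbits.

Our second result, Theorems \ref{main} and \ref{laurent}, concerns a family of recurrences $R^r_{2g+3}$ and $R^r_{2g+2}$, where $0\leq r\leq g$. Each of them is equivalent to the Volterra map and has the Laurent property. The family contains (\ref{assoc}), (\ref{piv}), $R_{2g+2}$ and a once integrated form of (\ref{sv}). In this way we settle Conjecture 3.1 of \cite{Sv26b}, as well as Conjecture 5.15 of \cite{Sv25} on the invariants of (\ref{sv}). We also obtain the sharper Laurent property of (\ref{piv}) for every $g\geq 2$.

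\begin{remark}
Triples satisfying (\ref{cert}) are familiar from the theory of finite-gap Jacobi operators, where they make up the isospectral tori \cite{Teschl}. It is also classical that a component of a real Jacobian can avoid the theta divisor \cite{Fay}, \cite{Vinnikov}. The point of Theorem \ref{regular} is that no other open set of regular orbits exists, and that the borderline is located exactly, singular curves included. Our passage from a Lax matrix to the Laurent property, through Hankel determinants, is the one devised in \cite{HRV} and used in \cite{Sv26a}.
\end{remark}

Section \ref{map} recalls the map and its action on the Jacobian. Section \ref{reg} is devoted to regular orbits. In Section \ref{polys} we collect the identities for discrete polynomials that we need. In Section \ref{rec} we derive the recurrences, prove their equivalence and identify the invariants. Section \ref{lau} deals with the Laurent property and with integer and positive solutions.

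\section{Volterra map}
\label{map}

\subsection{Definition}

A point of $M_g$ over a field of characteristic zero is a triple $\xi=(P,Q,R)$, where
\[
P=1+\sum_{j=1}^gp_jx^j,\;\; Q=2+\sum_{j=1}^gq_jx^j,\;\; R=\sum_{j=1}^{g+1}r_jx^j.
\]
Put $u=p_1-q_1/2+r_1/2$. Consecutive points $\xi_n=(P_n,Q_n,R_n)$ of an orbit of $\mathcal{V}_g$ are related by
\begin{equation}
P_{n+1}=Q_n-P_n,\;\; u_nxQ_{n+1}=2P_n-Q_n+R_n,\;\; R_{n+1}=u_nxQ_n,
\label{lax}
\end{equation}
where $u_n=u(\xi_n)$. We write $p_{n,j}$, $q_{n,j}$, $r_{n,j}$ for the coordinates of $\xi_n$. A forward step is possible if $u_n\neq 0$. A backward step is possible if $r_{n,1}\neq 0$, and then $u_{n-1}=r_{n,1}/2$.

We call a triple \emph{completely regular} if its orbit is defined for all $n\in\mathbb{Z}$. Since $\mathcal{V}_g$ is birational, each $u_n$ is a nonzero rational function on $M_g$. Hence the remaining triples lie in a countable union of hypersurfaces.

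\subsection{Invariants and continued fractions}

The polynomial $f=P_n^2+Q_nR_n$ does not depend on $n$. We put
\begin{equation}
y=\sqrt{f}=1+\sum_{j\geq 1}H_jx^j,\;\; H_0=1,\;\; \alpha_j=\frac{H_{2g+1-j}}{2},\;\; j=0,\ldots,g.
\label{H}
\end{equation}
Consider the series $F_n=(y+P_n)/Q_n$ and $F_n^-=(y+P_{n+1})/Q_n$. From (\ref{lax}) we have $y^2-P_{n+1}^2=u_nxQ_nQ_{n+1}$, and therefore
\begin{equation}
F_n=1+\frac{u_nx}{F_{n+1}},\qquad F_n^-=1+\frac{u_{n-1}x}{F^-_{n-1}}.
\label{cf}
\end{equation}
So $F_n$ is the Stieltjes continued fraction with coefficients $u_n,u_{n+1},\ldots$, and $F_n^-$ is the one with coefficients $u_{n-1},u_{n-2},\ldots$

\subsection{Action on the Jacobian}

Let $f$ be squarefree of degree $2g+1$, with $f(0)=1$. Let $C$ be the smooth projective curve $y^2=f(x)$. It has one point $\infty$ at infinity and two points $o_\pm=(0,\pm 1)$ over $x=0$, and $o_++o_-\sim 2\infty$. Let $\Theta\subset\mathrm{Pic}^{g-1}(C)$ be the set of effective classes, and let $\tau$ be the class of $\infty-o_+$.

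A triple with $P^2+QR=f$ has $\deg Q=g$. We attach to it the divisor $D_\xi=\sum(\gamma,P(\gamma))$, where $\gamma$ runs over the roots of $Q$ with multiplicity. The next lemma is a form of results of \cite{Mumford} and \cite{HRV}.

\begin{lemma}
\label{jac}
The map $\xi\mapsto[D_\xi]$ is an isomorphism of the level set $P^2+QR=f$ onto the complement in $\mathrm{Pic}^g(C)$ of
\begin{equation}
(\Theta+\infty)\cup(\Theta+o_+)\cup(\Theta+o_-).
\label{three}
\end{equation}
For real $f$, real triples correspond to real classes. If $u\neq 0$, then $\mathcal{V}_g$ adds $\tau$ to the class.
\end{lemma}

\begin{proof}
By \cite[Chapter IIIa]{Mumford}, the complement of $\Theta+\infty$ is isomorphic to the variety of pairs $(U,V)$ with $U$ monic of degree $g$, $\deg V<g$ and $U\mid f-V^2$. Such a pair describes the unique effective divisor in its class. Removing the other two translates of $\Theta$ imposes $U(0)\neq 0$. Then $Q=2U/U(0)$, the polynomial $P$ is determined by $P\equiv V \pmod U$ and $P(0)=1$, and $R=(f-P^2)/Q$. All these maps commute with complex conjugation when $f$ is real.

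Let $\tilde{\xi}=\mathcal{V}_g\xi$, and let $D'_\xi$ be the image of $D_\xi$ under $y\mapsto -y$. We have $f-\tilde{P}^2=uxQ\tilde{Q}$ and $\tilde{P}\equiv -P\pmod Q$. So $y-\tilde{P}$ has divisor $D'_\xi+D_{\tilde{\xi}}+o_+-(2g+1)\infty$, while $Q$ has divisor $D_\xi+D'_\xi-2g\infty$. Hence $D_{\tilde{\xi}}+o_+\sim D_\xi+\infty$.
\end{proof}

\section{Completely regular triples}
\label{reg}

In this section triples are real. Let $\Omega_+$ be the set of triples satisfying (\ref{cert}) for some $0>x_0>\cdots>x_g$. The substitution $x\mapsto -x$ commutes with $\mathcal{V}_g$ and changes the sign of $u$. Let $\Omega_-$ be the image of $\Omega_+$ under it, and let $\Omega=\Omega_+\cup\Omega_-$. These sets are open.

\subsection{A sufficient condition}

\begin{lemma}
\label{roots}
A triple belongs to $\Omega_+$ if and only if $f$ has $2g+1$ real roots
\begin{equation}
0>e_0>e_1\geq e_2>e_3\geq e_4>\cdots>e_{2g-1}\geq e_{2g}
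\label{order}
\end{equation}
and $Q$ has a root in each interval $[e_{2j},e_{2j-1}]$, $j=1,\ldots,g$.
\end{lemma}

\begin{proof}
Assume (\ref{cert}). Then $Q$ has a root $\gamma_j\in(x_j,x_{j-1})$, and $f(\gamma_j)=P(\gamma_j)^2\geq 0$. So $f$ has two roots $e_{2j}\leq\gamma_j\leq e_{2j-1}$ in this interval, counted with multiplicity. It has one more in $(x_0,0)$, and this exhausts its degree. For the converse, take $x_j\in(e_{2j+1},e_{2j})$ for $j<g$, and $x_g<e_{2g}$.
\end{proof}

\begin{lemma}
\label{suff}
Let $\xi_0$ satisfy (\ref{cert}), and put $w_j=\prod_{i\neq j}|x_i|/|x_i-x_j|$. Then $\xi_0$ is completely regular, every $\xi_n$ satisfies (\ref{cert}) with the same points, and
\begin{equation}
\frac14\Big(\sum_{j=0}^gw_j\sqrt{f(x_j)/x_j}\Big)^2\leq u_n<H_1,\;\;\forall n\in\mathbb{Z}.
\label{bounds}
\end{equation}
\end{lemma}

\begin{proof}
For a polynomial $A$ of degree at most $g$, Lagrange interpolation gives
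\begin{equation}
A(0)=\sum_{j=0}^g(-1)^jw_jA(x_j).
\label{interp}
\end{equation}
Let $(P,Q,R)$ satisfy (\ref{cert}), and take $A=(2P-Q+R)/x$. Then $A(0)=2u$ and $xQA=f-(Q-P)^2$, whence
\[
Q(x_j)A(x_j)\geq f(x_j)/x_j>0.
\]
So $(-1)^jA(x_j)>0$, and (\ref{interp}) gives $u>0$. The next triple exists, and its second polynomial $A/u$ satisfies (\ref{cert}). The same argument, with $A=R/x$ and $xQA=f-P^2$, gives $r_1>0$ and the step backwards.

Now return to the first choice of $A$. By (\ref{interp}), we have $2=\sum w_j|Q(x_j)|$ and $2u=\sum w_j|A(x_j)|$. The Cauchy--Schwarz inequality yields the lower bound. Finally, $H_1=p_{n,1}+r_{n,1}$ implies $u_{n-1}+u_n=H_1-q_{n,1}/2$. Here $q_{n,1}>0$, because $Q_n$ has $g$ negative roots. This gives the upper bound.
\end{proof}

\subsection{Technical lemmas}

Let $f$ be real and squarefree of degree $2g+1$. The real locus of $C$ consists of at most $g+1$ ovals, one of which passes through $\infty$. We use the following facts from \cite{GH}. Every real class contains a real divisor, and the parity of its degree on each oval depends only on the class. Two real classes of equal degree lie in the same connected component if and only if all these parities agree. The identity component $J^0$ of $\mathrm{Pic}^0(C)(\mathbb{R})$ is a torus of dimension $g$.

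In particular, $2\tau\in J^0$. We call $f$ \emph{non-resonant} if the multiples of $2\tau$ are dense in $J^0$. In that case the positive multiples are already dense, and $\tau$ has infinite order.

\begin{lemma}
\label{nonres}
For almost every real triple, $f$ is squarefree of degree $2g+1$ and non-resonant.
\end{lemma}

\begin{proof}
The polynomial map $\xi\mapsto f$ is dominant, by Lemma \ref{jac}. So it is a submersion outside a null set, and it suffices to show that the resonant $f$ form a null set.

Write $f(x)=\phi(x+c)/\phi(c)$, where $\phi$ has leading coefficient $\pm 1$ and no term in $x^{2g}$, and $\phi(c)>0$. The pair $(\phi,c)$ is a system of smooth coordinates. For fixed $\phi$ the curve is fixed, and $o_+$ moves along it as $c$ varies.

By Kronecker's theorem, $f$ is resonant exactly when $\chi(2\tau)=1$ for one of the countably many nontrivial characters $\chi$ of $J^0$. The logarithmic differential of $\chi$ corresponds to a nonzero holomorphic differential on $C$, and such a differential cannot vanish along an arc. Thus $\chi(2\tau)$ is a nonconstant analytic function of $c$ on every interval where $\phi>0$. So only countably many $c$ are resonant. The periods depend continuously on $f$, so the resonant set is locally a countable union of closed sets. Fubini's theorem completes the proof.
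\end{proof}

\begin{lemma}
\label{outside}
Let $\xi\notin\Omega$ have non-resonant $f$. Then $\xi$ is a limit of real triples with finite forward orbits. If the forward orbit of $\xi$ is infinite, then $\liminf_{n\to+\infty}|u_n|=0$.
\end{lemma}

\begin{proof}
Put $D=D_\xi$. A real divisor of degree $g-1$ has odd degree on a number of ovals which is congruent to $g-1$ modulo $2$. So this number either equals $g+1$ or is at most $g-1$.

Suppose it equals $g+1$ for both $D-\infty$ and $D-o_+$. Then $f$ has $2g+1$ real roots. The points $o_+$ and $\infty$ lie on the same oval, so all these roots have the same sign. Moreover, $D$ has exactly one point on each of the other $g$ ovals. By Lemma \ref{roots} we get $\xi\in\Omega$, contrary to the assumption.

Hence one of these two divisors is odd on at most $g-1$ ovals. There is then an effective real divisor $E$ of degree $g-1$ with the same parities: take a point on each of those ovals and add pairs of complex conjugate points. Such divisors fill a nonempty open subset of the real locus of $\mathrm{Sym}^{g-1}C$. Their classes are therefore Zariski dense in $\Theta$.

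The divisor $\Theta$ is irreducible and is not preserved by any nonzero translation. Since $\tau$, $2\tau$ and $3\tau$ are nonzero, $\Theta+2o_+-\infty$ differs from the three divisors in (\ref{three}). So we may choose $E$ in such a way that $D_*=[E+2o_+-\infty]$ is the class of a real triple $\xi_*$. We have $u(\xi_*)=0$. Indeed, otherwise $\mathcal{V}_g\xi_*$ would be a triple with class $[E+o_+]\in\Theta+o_+$.

By the choice of parities, $D_*$ lies in the connected component of $[D]$ or in that of $[D]+\tau$. By non-resonance, there are integers $n_k\to+\infty$ with $[D]+n_k\tau\to D_*$. If the forward orbit of $\xi$ is infinite, this gives $u_{n_k}\to u(\xi_*)=0$.

We also have $D_*-n_k\tau\to[D]$. For large $k$ these are the classes of real triples, and these triples tend to $\xi$. The orbit of the $k$-th of them either stops in fewer than $n_k$ steps, or reaches $\xi_*$ and stops there.
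\end{proof}

The last lemma takes care of singular curves.

\begin{lemma}
\label{boundary}
Every open set $B$ contained in the closure of $\Omega_+$ is contained in $\Omega_+$.
\end{lemma}

\begin{proof}
For real $s$, put $W_s=Qs^2-2Ps-R$, so that
\begin{equation}
QW_s=(Qs-P)^2-f.
\label{W}
\end{equation}
If (\ref{cert}) holds, then $(-1)^jW_s(x_j)>0$. Since $\deg W_s\leq g+1$, all roots of $W_s$ are real.

By Lemma \ref{roots}, $q_g$ and the leading coefficient $q_gr_{g+1}$ of $f$ are positive on $\Omega_+$. So the coordinates $q_g$ and $r_{g+1}$ are nonnegative on $B$, and hence positive, because $B$ is open. By continuity of roots, on $B$ the polynomials $Q$, $f$ and $W_s$ have only real roots. Those of $f$ satisfy $0>e_0\geq e_1\geq\cdots\geq e_{2g}$, and the $j$-th largest root of $Q$ lies in $[e_{2j},e_{2j-1}]$.

If a real polynomial has a multiple root $e\neq 0$, then adding $\varepsilon x$, with small $\varepsilon$ of a suitable sign, creates non-real roots. We can make such a change in $Q$, and also in $W_s$ by changing $R$, without leaving $B$. Therefore, on $B$, neither $Q$ nor any $W_s$ has a nonzero multiple root.

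Now let $e$ be a multiple root of $f$. If $Q(e)\neq 0$, then (\ref{W}) with $s=P(e)/Q(e)$ makes $e$ a multiple root of $W_s$, which is impossible. So $e$ is a simple root of $Q$. From $f=P^2+QR$ we get $P(e)=0$ and then $R(e)=0$. Thus $W_s(e)=0$ for all $s$, and the quadratic
\[
W_s'(e)=Q'(e)s^2-2P'(e)s-R'(e)
\]
has no real root $s$. This means that $f''(e)/2=P'(e)^2+Q'(e)R'(e)<0$. So $e$ is a double root, with $f<0$ on both sides of it.

It follows that $e_{2j}=e_{2j+1}$ is impossible. In that case exactly $2j$ roots would lie to the right of $e_{2j}$, and $f$ would be positive just to its right. Hence (\ref{order}) holds, and Lemma \ref{roots} applies.
\end{proof}

\subsection{The largest open set of regular orbits}

\begin{theorem}
\label{regular}
For every $g\geq 1$, the interior of the set of completely regular real triples is $\Omega$. More precisely:
\begin{enumerate}
\item every triple in $\Omega$ is completely regular, and the $u_n$ have one sign and are bounded away from zero and infinity;
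\item every real triple outside $\Omega$ is a limit of real triples with finite forward orbits;
\item almost every real triple outside $\Omega$ is completely regular but has $\liminf_{n\to+\infty}|u_n|=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Lemma \ref{suff}, and part (3) follows from Lemmas \ref{nonres} and \ref{outside}.

For part (2), suppose that all triples in an open ball $B$ have infinite forward orbits. The triples in $B$ with non-resonant $f$ are dense in $B$, by Lemma \ref{nonres}. They belong to $\Omega$, by Lemma \ref{outside}. The function $u$ does not vanish on $B$, so it has one sign there, say positive. Then $B$ lies in the closure of $\Omega_+$, and $B\subset\Omega_+$ by Lemma \ref{boundary}.
\end{proof}

\section{Homogeneous discrete polynomials}
\label{polys}

\subsection{Definitions}

For the moment, $(u_n)$ is an arbitrary sequence. Following \cite{Sv14}, \cite{Sv25}, put $S^0_s=T^0_s=1$ and
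\begin{align*}
S^k_s(n)&=\sum_{0\leq\lambda_1\leq\cdots\leq\lambda_k\leq s-1}\;\prod_{j=1}^ku_{n+\lambda_j+k-j},\\
T^k_s(n)&=\sum_{0\leq\lambda_1<\cdots<\lambda_k\leq s-1}\;\prod_{j=1}^ku_{n+\lambda_j+j-1},\\
\hat{S}^k_s(n)&=\sum_{j=0}^k(-1)^jH_jS^{k-j}_{s-j}(n+j),\\
Q^k_s(n)&=S^k_s(n)-u_{n+k-2}u_{n+s}S^{k-2}_{s+2}(n).
\end{align*}
The last term is absent for $k<2$. We use two generating functions. The first is
\[
K_{a,b}=\sum_{j\geq 0}T^j_{b-a+2-j}(a)\,x^j.
\]
It is the sum of $\prod_{i\in I}(u_ix)$ over the subsets $I\subset\{a,\ldots,b\}$ without two consecutive elements. We set $K_{a,a-1}=K_{a,a-2}=1$ and $K_{a,a-3}=0$. For $b\geq a-1$,
\begin{equation}
K_{a,b}=K_{a,b-1}+u_bxK_{a,b-2}=K_{a+1,b}+u_axK_{a+2,b}.
\label{K}
\end{equation}
The second is
\[
Z_{a,b}=\sum_{k\geq 0}(-x)^kS^k_{b-a+k}(a-k+1),\;\; a\leq b,
\]
which is denoted by $\mathcal{S}_{b-a,a}$ in \cite{Sv25}. Writing $[x^k]$ for the coefficient of $x^k$, we have
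\begin{equation}
[x^k](yZ_{a,b})=(-1)^k\hat{S}^k_{b-a+k}(a-k+1).
\label{coef}
\end{equation}
The explicit formula for $S^k_s$ shows the following, which we use repeatedly.

\begin{remark}
\label{support}
For $k\geq 1$, the coefficient $[x^k]Z_{a,b}$ depends only on $u_{a-k+1},\ldots,u_{b+k-1}$. The first of these variables occurs only in the monomial $\pm u_{a-k+1}\cdots u_a$, and the last only in $\pm u_b\cdots u_{b+k-1}$.
\end{remark}

From \cite[Section 4]{Sv25}, where they are deduced from \cite{Sv14}, \cite{Sv16}, we take the identities
\begin{gather}
Z_{a,b}=Z_{a,b+1}+u_{b+1}xZ_{a,b+2}=Z_{a-1,b}+u_{a-1}xZ_{a-2,b},
\label{Z}\\
Z_{n,n}+u_nxZ_{n-1,n+1}=1.
\label{norm}
\end{gather}
We also take from there the fact that the series
\[
\mathcal{P}_n=2Z_{n-1,n-1}-1,\;\;\mathcal{Q}_n=2Z_{n-1,n},\;\;\mathcal{R}_n=2u_{n-1}xZ_{n-2,n-1}
\]
satisfy (\ref{lax}) and $\mathcal{P}_n^2+\mathcal{Q}_n\mathcal{R}_n=1$ identically.

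\subsection{An inversion lemma}

For $a\leq b$, put
\[
\Gamma_{a,b}=Z_{a,b}-u_{a-1}u_{b+1}x^2Z_{a-2,b+2}=\sum_{k\geq 0}(-x)^kQ^k_{b-a+k}(a-k+1).
\]

\begin{lemma}
\label{inv}
For every $d\geq 1$, we have $[x^d](K_{a-d+1,b+d-1}\Gamma_{a,b})=0$.
\end{lemma}

\begin{proof}
We first compute $[x^d](K_{l,m}Z_{a,b})$, where $l=a-d+1$ and $m=b+d-1$. By Remark \ref{support}, we may assume that $u_n=0$ outside $[l,m]$. Write $K_{<a}$ and $K_{>b}$ for the polynomials $K$ of the two half-lines.

By (\ref{Z}), the series $Z_{a',b'}$ has one and the same value $\theta$ whenever $a'\leq l$ and $b'\geq m$. Comparing (\ref{Z}) with (\ref{K}), we find $Z_{a',b'}=\theta K_{<a'}K_{>b'}$ for all $a'\leq b'$, by induction on $b'$ downwards and then on $a'$ upwards. Now (\ref{norm}) reads $\theta K_{l,m}=1$. Hence
\[
K_{l,m}Z_{a,b}=K_{l,a-1}K_{b+1,m}.
\]
Each factor on the right involves $d-1$ variables and has degree $\lfloor d/2\rfloor$. So the coefficient of $x^d$ is zero for odd $d$. For even $d$ it is
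\[
u_{a-1}u_{a-3}\cdots u_{a-d+1}\cdot u_{b+1}u_{b+3}\cdots u_{b+d-1}.
\]
This is also true for $d=0$, the product being empty. Apply it to $(a,b,d)$ and, if $d\geq 2$, to $(a-2,b+2,d-2)$. The two contributions cancel.
\end{proof}

\begin{remark}
Written out, the lemma says that
\[
\sum_{j=0}^k(-1)^jQ^{k-j}_{s-j}(n+j)T^j_{s+k-j}(n)=0,\;\; s\geq k\geq 1.
\]
This identity is left open in \cite[Remark 5.12]{Sv25}. It was known for $k\leq 3$ \cite{Sv16}.
\end{remark}

\subsection{Series along an orbit}

From now on, $(u_n)$ comes from a completely regular orbit.

\begin{lemma}
\label{triple}
We have $(P_n,Q_n,R_n)=y\cdot(\mathcal{P}_n,\mathcal{Q}_n,\mathcal{R}_n)$ for all $n$.
\end{lemma}

\begin{proof}
For fixed $(u_n)$, relations (\ref{lax}) are linear. If a solution in power series is divisible by $x^k$ for all $n$, its coefficients of $x^k$ satisfy $r_{n,k}=0$, $q_{n,k}=2p_{n,k}$ and $p_{n+1,k}=p_{n,k}$. So they can be removed by subtracting a constant multiple of $x^k(\mathcal{P}_n,\mathcal{Q}_n,\mathcal{R}_n)$. By induction, $(P_n,Q_n,R_n)=\eta\cdot(\mathcal{P}_n,\mathcal{Q}_n,\mathcal{R}_n)$ for a series $\eta$ independent of $n$. Finally, $\eta(0)=1$ and $\eta^2=f$.
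\end{proof}

All our recurrences come from the next identity. It is a version of the usual formula for the remainder of a continued fraction.

\begin{lemma}
For every $k\geq 0$,
\begin{equation}
2(-x)^ku_n\cdots u_{n+k-1}\,yZ_{n-1,n+k}=K_{n,n+k-2}\,Q_n-K_{n+1,n+k-2}\,(y+P_n).
\label{key}
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{triple} gives $Q_n=2yZ_{n-1,n}$ and $y+P_n=2yZ_{n-1,n-1}$. This is the case $k=0$ and, together with (\ref{Z}), the case $k=1$. By (\ref{Z}) and (\ref{K}), both sides satisfy $X_{k+1}=X_k+u_{n+k-1}xX_{k-1}$ for $k\geq 1$.
\end{proof}

\section{Recurrences of orders $2g+3$ and $2g+2$}
\label{rec}

\subsection{Main theorem}

Let $0\leq r\leq g$, and let $u_n$ be given by (\ref{sub}). We denote by $R^r_{2g+3}$ the equation
\begin{equation}
(-1)^{g-r}\hat{S}^{g-r}_{g+r+2}(n)\prod_{j=g-r}^{g+r}u_{n+j}=\sum_{j=0}^r\alpha_{g-r+j}T^j_{2r-j}(n+g-r+1).
\label{odd}
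\end{equation}
Its $g+1$ parameters are $H_1,\ldots,H_{g-r}$ and $\alpha_{g-r},\ldots,\alpha_g$. We denote by $R^r_{2g+2}$ the equation
\begin{multline}
(-1)^{g-r}\hat{S}^{g-r}_{g+r+1}(n)\prod_{j=g-r}^{g+r-1}u_{n+j}+\sum_{j=0}^{r-1}\alpha_{g-r+1+j}T^j_{2r-1-j}(n+g-r+1)\\
=\kappa_{n+g-r}\,\frac{t_{n+g-r+1}t_{n+g+r+1}}{t_{n+g-r+2}t_{n+g+r}},
\label{even}
\end{multline}
where $\kappa_{n+2}=\kappa_n$. Its $g+2$ parameters are $H_1,\ldots,H_{g-r}$, $\alpha_{g-r+1},\ldots,\alpha_g$ and $\kappa_0,\kappa_1$.

By Remark \ref{support}, each of $t_n$ and $t_{n+N}$ enters $R^r_N$ through a single monomial, and to the first power. So $R^r_N$ is a recurrence of order $N$. It expresses either of its two end terms as a Laurent polynomial in the other terms.

The extreme cases are as follows. The equations $R^g_{2g+3}$ and $R^0_{2g+3}$ are (\ref{assoc}) and (\ref{piv}). For $\kappa_0=\kappa_1$, the equation $R^g_{2g+2}$ is the recurrence $R_{2g+2}$ of \cite{Sv26a}, \cite{Tang}, with coefficients $(-\alpha_1,\ldots,-\alpha_g,\kappa_0)$. Finally, if $R^0_{2g+2}$ is read as a definition of $\kappa_{n+g}$, then (\ref{sv}) says exactly that $\kappa_{n+2}=\kappa_n$.

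\begin{theorem}
\label{main}
Let $g\geq 1$.
\begin{enumerate}
\item Take a completely regular orbit of $\mathcal{V}_g$ and a sequence $(t_n)$ of nonzero terms satisfying (\ref{sub}). Then $(t_n)$ satisfies all $2g+2$ recurrences (\ref{odd}) and (\ref{even}), with the parameters (\ref{H}) and
\begin{equation}
\kappa_n=\frac{q_{n,g}}{2}\cdot\frac{t_nt_{n+2}}{t_{n+1}^2}.
\label{kappa}
\end{equation}
\item Conversely, every bi-infinite solution of one of these recurrences, with nonzero terms and arbitrary parameters, arises in this way from exactly one orbit.
\end{enumerate}
In particular, these recurrences are equivalent to each other and to (\ref{sv}), and Conjecture 3.1 of \cite{Sv26b} is true.
\end{theorem}

\begin{proof}[Proof of part (1)]
Take $k=2r+1$ in (\ref{key}). Both polynomials $K$ have degree at most $r$, so their products with $Q_n$ and $P_n$ have degree at most $g+r$. Comparing coefficients of $x^{g+r+1}$, we get
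\[
2u_n\cdots u_{n+2r}\,[x^{g-r}](yZ_{n-1,n+2r+1})=\sum_{j=0}^rH_{g+r+1-j}T^j_{2r-j}(n+1).
\]
By (\ref{coef}) and (\ref{H}), this is (\ref{odd}) once $n$ is replaced by $n+g-r$.

Now take $k=2r$. The polynomial $K_{n+1,n+2r-2}$ has degree less than $r$. The polynomial $K_{n,n+2r-2}$ has degree $r$, with leading coefficient
\[
u_nu_{n+2}\cdots u_{n+2r-2}=\frac{t_nt_{n+2r+1}}{t_{n+1}t_{n+2r}}.
\]
Comparing coefficients of $x^{g+r}$ and using (\ref{kappa}), we get
\begin{multline*}
2u_n\cdots u_{n+2r-1}\,[x^{g-r}](yZ_{n-1,n+2r})\\
=2\kappa_n\frac{t_{n+1}t_{n+2r+1}}{t_{n+2}t_{n+2r}}-\sum_{j=0}^{r-1}H_{g+r-j}T^j_{2r-1-j}(n+1).
\end{multline*}
After the same shift, this is (\ref{even}). The top coefficients in (\ref{lax}) give $u_nq_{n,g}=r_{n+1,g+1}=u_{n+1}q_{n+2,g}$, which means $\kappa_{n+2}=\kappa_n$.
\end{proof}

\subsection{Birational correspondence}

Take the coordinates of $\xi_g$ and the three values $t_g,t_{g+1},t_{g+2}$ to be independent variables. They generate a field $\mathcal{F}$ of transcendence degree $3g+4$ over $\mathbb{Q}$. Over $\mathcal{F}$ the orbit is completely regular, and all $t_n$ are defined by (\ref{sub}).

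Fix one of the recurrences $R^r_N$. Let $\mathcal{L}\subset\mathcal{F}$ be the ring generated over $\mathbb{Z}$ by its parameters and by $t_0^{\pm 1},\ldots,t_{N-1}^{\pm 1}$.

\begin{lemma}
\label{bir}
The coefficients of $P_g$, $Q_g/2$ and $R_g/2$ belong to $\mathcal{L}$. The parameters of $R^r_N$ and the values $t_0,\ldots,t_{N-1}$ generate $\mathcal{F}$ and are algebraically independent.
\end{lemma}

\begin{proof}
The elements $u_0,\ldots,u_{N-4}$ are units of $\mathcal{L}$. The equation $R^r_N$ at $n=0$ shows that $u_{N-3}\in\mathcal{L}$.

Next consider $R^i_N$ at $n=0$, for $i=r-1,r-2,\ldots,0$ in this order. These equations hold by part (1) of Theorem \ref{main}. The equation $R^i_N$ is linear in $H_{g-i}$, whose coefficient is a product of some of the units $u_0,\ldots,u_{N-4}$. All its other terms are already known to lie in $\mathcal{L}$. Hence $H_1,\ldots,H_g\in\mathcal{L}$.

By Lemma \ref{triple},
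\begin{equation}
P_g=y(2Z_{g-1,g-1}-1),\;\;\frac{Q_g}{2}=yZ_{g-1,g},\;\;\frac{R_g}{2}=u_{g-1}x\,yZ_{g-2,g-1}.
\label{PQR}
\end{equation}
By Remark \ref{support}, the coefficients of $x^k$ with $k\leq g$ are integer polynomials in $u_0,\ldots,u_{2g-1}$ and $H_1,\ldots,H_g$. It remains to treat $r_{g,g+1}/2$.

If $N=2g+2$, then
\[
\frac{r_{g,g+1}}{2}=u_{g-1}\frac{q_{g-1,g}}{2}=\frac{u_{g-1}\kappa_{g-1}t_g^2}{t_{g-1}t_{g+1}}\in\mathcal{L}.
\]
If $N=2g+3$, we use (\ref{Z}) and (\ref{norm}) to write
\[
u_{g-1}xZ_{g-2,g-1}=1-Z_{g-1,g-1}+u_{g-1}u_gx^2Z_{g-2,g+1}.
\]
Multiply this by $y$ and recall that $y(1-Z_{g-1,g-1})=(y-P_g)/2$. The coefficient of $x^{g+1}$ gives
\begin{equation}
\frac{r_{g,g+1}}{2}=\alpha_g+u_{g-1}u_g\,[x^{g-1}](yZ_{g-2,g+1}).
\label{top}
\end{equation}
This again involves only $u_0,\ldots,u_{2g-1}$ and the parameters, so it lies in $\mathcal{L}$.

Thus the parameters and the initial values generate $\mathcal{F}$. There are $3g+4$ of them, so they are algebraically independent.
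\end{proof}

\begin{proof}[Proof of part (2) of Theorem \ref{main}]
By Lemma \ref{bir}, the parameters and initial values of the given solution define a homomorphism on $\mathcal{L}$. Each further term, in either direction, is a Laurent polynomial in the $N$ adjacent terms, and its value is nonzero. So the homomorphism extends, one step at a time, to the ring generated by $\mathcal{L}$, $1/2$ and all $t_n^{\pm 1}$.

All $u_n$ are units of this ring. It contains the coordinates of $\xi_g$, and hence, by (\ref{lax}), those of every $\xi_n$. Specializing (\ref{lax}), (\ref{H}) and (\ref{kappa}) gives the required orbit. The orbit is unique, because the computation in Lemma \ref{bir} recovers $\xi_g$ from the solution and its parameters.
\end{proof}

\begin{example}
$g=1$. The equation $R^1_5$ is Somos-5, and $R^1_4$ is
\[
t_nt_{n+4}=\kappa_nt_{n+1}t_{n+3}-\alpha_1t_{n+2}^2.
\]
Their equivalence is the known link between Somos-5 and Somos-4 with a coefficient of period two \cite{Hone}.
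\end{example}

\begin{example}
$g=2$. Besides the four extreme equations, we have $R^1_7$ and $R^1_6$:
\begin{gather*}
u_{n+1}u_{n+2}u_{n+3}\Big(H_1-\sum_{j=0}^4u_{n+j}\Big)=\alpha_1+\alpha_2u_{n+2},\\
u_{n+1}u_{n+2}\Big(H_1-\sum_{j=0}^3u_{n+j}\Big)+\alpha_2=\kappa_{n+1}\frac{t_{n+2}t_{n+4}}{t_{n+3}^2}.
\end{gather*}
The sequence of \cite{Sv25} that starts with seven ones and continues $5,13,61,\ldots$ satisfies them with $H_1=11$, $\alpha_1=\alpha_2=1$, $\kappa_0=4$ and $\kappa_1=8$.
\end{example}

\begin{remark}
For any $g$, putting $H_1=\alpha_2=\cdots=\alpha_g=0$ in $R^{g-1}_{2g+3}$ gives the equation of order $2g$ from \cite{DTKQ}. Its Laurent property was proved in \cite{HKQ}.
\end{remark}

\subsection{Invariants}

In \cite{Sv25}, the invariants of (\ref{sv}) are given as
\[
\mathcal{G}_{g,r}=\sum_{i=0}^rQ^{r-i}_{r+i}(n+g-r+1)\,G_{g,i}(n),\;\; 0\leq r\leq g,
\]
where
\[
G_{g,i}(n)=\hat{S}^{g-i}_{g+i+2}(n)\prod_{j=g-i}^{g+i}u_{n+j}.
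\]
The quantities $H_k$ with $k>g$ are defined there by requiring $y\mathcal{P}_n$ to be a polynomial of degree at most $g$. By Lemma \ref{triple}, they agree with (\ref{H}). The next statement is Conjecture 5.15 of \cite{Sv25}.

\begin{proposition}
On solutions of (\ref{sv}),
\[
H_{g+r+1}=2(-1)^{g+r}\mathcal{G}_{g,r},\;\; r=0,\ldots,g.
\]
For $k\geq 2g+2$, the coefficient $H_k$ is a polynomial in $H_1,\ldots,H_g$ and $\mathcal{G}_{g,0},\ldots,\mathcal{G}_{g,g}$.
\end{proposition}

\begin{proof}
Put $c=n+g$. Define lower triangular matrices, with indices $0\leq i\leq r\leq g$, by
\begin{align*}
A_{r,i}&=[x^{r-i}]K_{c-r+1,c+r-1},\\
B_{r,i}&=[x^{r-i}]\Gamma_{c-i,c+i}=(-1)^{r-i}Q^{r-i}_{r+i}(c-r+1).
\end{align*}
Then $(AB)_{r,i}=[x^{r-i}](K_{c-r+1,c+r-1}\Gamma_{c-i,c+i})$. So $B=A^{-1}$, by Lemma \ref{inv}.

By Theorem \ref{main}, all the equations (\ref{odd}) hold. They read
\[
2(-1)^{g-r}G_{g,r}(n)=\sum_{i=0}^rA_{r,i}H_{g+i+1}.
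\]
Applying $B$ gives the first assertion. The second follows by induction from $2H_k=-\sum_{0<j<k}H_jH_{k-j}$, which holds for $k\geq 2g+2$ because $\deg y^2\leq 2g+1$.
\end{proof}

\section{Laurent property. Integer and positive sequences}
\label{lau}

\subsection{Laurent property}

We recall Stieltjes' formula \cite{Stieltjes}, in the notation of \cite{HRV}. Suppose that the continued fraction $1+v_0x/(1+v_1x/(1+\cdots))$ has nonzero coefficients and expansion $1-\sum_{j\geq 1}(-x)^jh_j$. Put $\Delta_{-2}=\Delta_{-1}=\Delta_0=1$ and
\[
\Delta_{2k-1}=\det(h_{i+j-1})_{i,j=1}^k,\;\;\Delta_{2k}=\det(h_{i+j})_{i,j=1}^k.
\]
Then
\begin{equation}
v_m=\frac{\Delta_{m-2}\Delta_{m+1}}{\Delta_{m-1}\Delta_m},\;\;\forall m\geq 0.
\label{hankel}
\end{equation}

\begin{lemma}
\label{ring}
Let $\mathcal{A}\subset\mathcal{F}$ be a subring containing $t_g^{\pm 1},t_{g+1}^{\pm 1},t_{g+2}^{\pm 1}$ and the coefficients of $P_g$, $Q_g/2$ and $R_g/2$. Then $t_n\in\mathcal{A}$ for all $n\in\mathbb{Z}$.
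\end{lemma}

\begin{proof}
The series $F_g$ and $1-F_g^-$ are the two roots of
\[
\frac{Q_g}{2}X^2-P_gX-\frac{R_g}{2}=0.
\]
At $x=0$ this equation becomes $X^2-X=0$, whose derivative at the roots is $\pm 1$. Solving order by order therefore needs no division, and $F_g,F_g^-\in\mathcal{A}[[x]]$.

Apply (\ref{hankel}) to $F_g$, so that $v_m=u_{g+m}$ and all $\Delta_m\in\mathcal{A}$. By (\ref{sub}), the ratios $\rho_m=t_{g+m}/\Delta_{m-2}$ satisfy $\rho_m\rho_{m+3}=\rho_{m+1}\rho_{m+2}$. So they are Laurent monomials in $\rho_0=t_g$, $\rho_1=t_{g+1}$ and $\rho_2=t_{g+2}$. This proves the claim for $n\geq g$. For $n<g$, apply the same argument to $F_g^-$ and the sequence $t_{g+2-m}$.
\end{proof}

\begin{theorem}
\label{laurent}
Let $g\geq 1$, $0\leq r\leq g$ and $N\in\{2g+2,2g+3\}$. Every term $t_n$ of $R^r_N$ is a polynomial with integer coefficients in the parameters and in $t_0^{\pm 1},\ldots,t_{N-1}^{\pm 1}$. For $R^0_{2g+3}$ with $g\geq 2$, we have the stronger statement
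\begin{equation}
t_n\in\mathbb{Z}[H_1,\ldots,H_g,\alpha_g,\,t_0,t_1,t_2^{\pm 1},\ldots,t_{2g}^{\pm 1},t_{2g+1},t_{2g+2}],\;\;\forall n\in\mathbb{Z}.
\label{strong}
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{bir}, the sequence $(t_n)$ in $\mathcal{F}$ is the solution of $R^r_N$ with indeterminate parameters and initial values. The first assertion follows from Lemma \ref{ring} with $\mathcal{A}=\mathcal{L}$.

Now let $\mathcal{A}$ be the ring in (\ref{strong}). Since $g\geq 2$, it contains $t_g^{\pm 1},t_{g+1}^{\pm 1},t_{g+2}^{\pm 1}$. It also contains $u_1,\ldots,u_{2g-2}$ and the products
\[
u_0u_1=\frac{t_0t_4}{t_2^2},\qquad u_{2g-2}u_{2g-1}=\frac{t_{2g-2}t_{2g+2}}{t_{2g}^2}.
\]
Consider the coefficients given by (\ref{PQR}) up to degree $g$, and by (\ref{top}). By Remark \ref{support}, $u_0$ occurs in them only in the monomials $u_0\cdots u_{g-1}$ and $u_0\cdots u_g$. Likewise, $u_{2g-1}$ occurs only in $u_g\cdots u_{2g-1}$ and $u_{g-1}\cdots u_{2g-1}$. So all these coefficients lie in $\mathcal{A}$, and Lemma \ref{ring} applies.
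\end{proof}

For $r=g$, the first assertion recovers the theorems of \cite{Sv26a} and \cite{Tang}. For $g=2$, statement (\ref{strong}) is due to \cite{HRV}.

\subsection{Integer sequences}

By Theorem \ref{main}, statement (\ref{strong}) applies to $R_{2g+3}$, with $H_1,\ldots,H_g$ as its invariants. This extends to all genera the integrality criterion given for $g=2$ in \cite{Sv26b}.

\begin{proposition}
Let $g\geq 2$, and let $(t_n)$ be a solution of $R_{2g+3}$ with nonzero terms. Suppose that $t_2,\ldots,t_{2g}\in\{1,-1\}$, and that $t_0$, $t_1$, $t_{2g+1}$, $t_{2g+2}$, $\alpha_g$ and $H_1,\ldots,H_g$ are integers. Then all $t_n$ are integers.
\end{proposition}

\subsection{Positive sequences}

\begin{proposition}
If $\alpha_0,\ldots,\alpha_g$ and $u_0,\ldots,u_{2g-1}$ in (\ref{assoc}) are positive, then the corresponding orbit lies in $\Omega_+$. In particular, $f$ has $2g+1$ negative real roots, counted with multiplicity.
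\end{proposition}

\begin{proof}
Equation (\ref{assoc}) involves no subtraction, so the solution is positive. By Theorem \ref{main}, it comes from a completely regular orbit. For real triples near $\xi_g$, the values $\alpha_j$ and $u_0,\ldots,u_{2g-1}$ are defined and remain positive. By Lemma \ref{bir} they determine the triple, so these triples are completely regular too. Theorem \ref{regular} gives $\xi_g\in\Omega$, and $u_g>0$ excludes $\Omega_-$.
\end{proof}

The set $\Omega_+$ is strictly larger than the region of positive parameters.

\begin{example}
$g=1$. The recurrence $u_nu_{n+1}u_{n+2}=9-u_{n+1}$, with $u_0=1$ and $u_1=2$, corresponds to
\[
\xi_1=(1+4x,\;2+6x,\;2x+2x^2),\qquad f=1+12x+32x^2+12x^3.
\]
We have $f(-1/4)=-3/16$ and $f(-3)=-71$, while $Q_1(-1/4)>0>Q_1(-3)$. So (\ref{cert}) holds, and $0<u_n<6$ for all $n\in\mathbb{Z}$, in spite of the minus sign in the recurrence.
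\end{example}

\section{Final remarks}

\subsection{On regularity}

By Lemma \ref{roots}, membership in $\Omega$ depends only on the order of the real roots of $f$ and $Q$. For a rational triple it can therefore be decided by Sturm's algorithm.

Theorem \ref{regular} does not decide whether a particular triple outside $\Omega$ is completely regular. For squarefree $f$ of degree $2g+1$, this amounts to asking whether the classes $[D_\xi]+n\tau$ ever meet $\Theta+\infty$. The theorem shows that no condition stable under real perturbations can guarantee regularity there.

\subsection{On homogeneous equations}

The equations (\ref{odd}) and (\ref{even}) differ only in which Taylor coefficients of $y$ are regarded as parameters and which as invariants. This explains why all of them share one Lax pair and one proof of the Laurent property. That proof uses determinants and gives no information about signs. We have not determined whether the Laurent polynomials generated by $R_{2g+3}$ and $R_{2g+2}$ have nonnegative coefficients for $g\geq 2$.

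\end{document}
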